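\documentclass{amsart}
\usepackage[body={16cm,23cm}]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\kop}{\mathbf{k}}
\newcommand{\xop}{\mathbf{x}}
\newcommand{\yop}{\mathbf{y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\SW}{\mathrm{SW}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\tr}{tr}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Centralizer of one transfer matrix of the $q$-oscillator lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The layer-to-layer transfer matrices of the $q$-oscillator lattice are known
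to commute. We prove a converse for every $q$ that is not a root of unity: an
observable commuting with the transfer matrix at a single non-zero value of
the spectral parameters is a polynomial in its coefficients and the line
charges. The size of the lattice and its inhomogeneities are arbitrary.
\end{abstract}

\maketitle

Let $N$ vertical and $M$ horizontal lines, $N,M\geq2$, form a lattice on a
torus. Each vertex $v=(i,j)$, $1\le i\le N$, $1\le j\le M$, carries its own
$q$-oscillator
\begin{equation}
\xop\yop=1-q^2\kop^2,\qquad \yop\xop=1-\kop^2,\qquad
\xop\kop=q\kop\xop,\qquad \yop\kop=q^{-1}\kop\yop .
\end{equation}
Edges are thin or bold, and the six allowed vertices have the weights
\[
\begin{array}{c|c|c|c|c|c|c}
\text{bold edges}&\text{none}&\text{all}&\text{lower, upper}&
\text{left, right}&\text{lower, right}&\text{left, upper}\\ \hline
\text{weight}&1&\nu_v^2&\lambda_v\kop_v&\mu_v\kop_v&\nu_v\xop_v&\nu_v\yop_v
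\end{array}
\]
where $\lambda_v,\mu_v$ are arbitrary non-zero numbers and
$\nu_v^2=-q^{-1}\lambda_v\mu_v$. Let $z_{n,m}$ be the total weight of the
configurations with $n$ bold vertical edges in each row and $m$ bold
horizontal edges in each column. The layer-to-layer transfer matrix is
\begin{equation}
Z(\lambda,\mu)=\sum_{n=0}^N\sum_{m=0}^M\lambda^{Mn}\mu^{Nm}z_{n,m}.
\end{equation}
For $\lambda_v=\mu_v=1$, Sergeev \cite{S1}, building on \cite{BS}, proved
\begin{equation}\label{comm}
[Z(\lambda,\mu),Z(\lambda',\mu')]=0 .
\end{equation}
For arbitrary $\lambda_v,\mu_v$ this is \cite[Eq.~(61)]{S2}; see also
\cite{IKTY}. It is the only property of the model that we quote.

The oscillators lie in the quantum torus $\cT$ generated by all
$\kop_v^{\pm1},\xop_v^{\pm1}$, with $\yop_v=(1-\kop_v^2)\xop_v^{-1}$. The line
charges $q^{J_i}=\prod_j\kop_{ij}$ and $q^{K_j}=\prod_i\kop_{ij}$ commute with
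$Z$. Let $\cC$ be the algebra of Laurent polynomials in them. Let $\Pi$ be the
set of integer points of $[0,N]\times[0,M]$ and $I$ the set of interior ones.
The coefficients $z_b$ with $b\notin I$ belong to $\cC$, so the known integrals
of motion form the commutative algebra $\cB=\cC[z_a:a\in I]$. Our main result is
the following.

\begin{theorem}
Let $q\neq0$ be a complex number that is not a root of unity. The $z_a$,
$a\in I$, are algebraically independent over $\cC$, and
\begin{equation}\label{main}
\{X\in\cT:\ XH=HX\}=\cB\qquad\text{for every } H\in\cB\setminus\cC .
\end{equation}
In particular, $\cB$ is a maximal commutative subalgebra, and it is the
centralizer of $Z(\lambda,\mu)$ for any single pair with $\lambda\mu\ne0$.
\end{theorem}

Earlier work gives the inclusion $\supset$ in (\ref{main}). The commutativity
(\ref{comm}) was extended to a class of wiring diagrams in \cite{IKTY}, and it
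has a counterpart for quantum dimer models \cite{GK}. The integrals are called
complete in \cite{S2} because their classical limits are the moduli of
Korepanov's spectral curve \cite{Kor}; Liouville integrability of classical
dimer models is proved in \cite{GK}. Such a count does not exclude further
operators commuting with a given Hamiltonian. We know of no earlier
determination of the centralizer for this lattice, even of the whole family
$Z$. Results of this kind exist for other algebras: maximality of Bethe
subalgebras of Yangians \cite{NO}, and the centralizers of distinguished
elements in the Gaudin model \cite{Ryb} and in the $q$-Onsager algebra
\cite{Zhu}.

The proof compares leading terms, as in \cite{Dix}, but for a whole torus of
degree functions at once. On this torus the leading term of $H$ generates a
dense linear flow, and the degree of any $X$ commuting with $H$ is conserved by
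the flow. The degree functions are a tropical form of Fock's theta-function
weights \cite{Fock}. The tropical limit of those weights was studied by George
\cite{Geo}, and tropical Jacobians were used for box-ball and Toda systems in
\cite{II,ILP}. We derive what is needed about the tori directly.

\bigskip

We begin with the monomials of $Z$. For $e=(\kappa,\xi)\in\Lambda=\ZZ^{2NM}$ put
$W^e=\prod_v\kop_v^{\kappa_v}\xop_v^{\xi_v}$. Then
\[
W^eW^{e'}=q^{\langle e,e'\rangle}W^{e'}W^e,\qquad
\langle e,e'\rangle=\sum_v(\xi_v\kappa'_v-\kappa_v\xi'_v).
\]
The exponents of $\cC$ are the $(\kappa,0)$ in which $\kappa$ is
\emph{separable}, that is, a sum of a function of $i$ and a function of $j$.
They form a primitive sublattice $\Lambda_c$ of rank $N+M-1$. An exponent
orthogonal to $\Lambda_c$ is \emph{neutral}. A real linear function $\varphi$
on $\Lambda$ defines a degree on $\cT$. The part of $X$ of highest degree is
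denoted by $\tp X$, and $\tp XY=\tp X\,\tp Y$. Since $q$ is not a root of unity,
\begin{equation}\label{top}
XY=YX,\quad \tp Y\propto W^{e'}\quad\Longrightarrow\quad
\langle e',e\rangle=0\ \text{ for every exponent $e$ of }\tp X .
\end{equation}

Lift the lattice to the plane. A \emph{site} is a vertex or a cell, and the cell
$(i,j)$ lies north-east of the vertex $(i,j)$. A vertex $v$ and one of its cells
$\NE,\NW,\SW,\SE$ form a \emph{corner}. A function $h$ on sites gives the
corners the occupations
\[
o_{\NW}=h(v)-h(\NW),\quad o_{\NE}=h(\NE)-h(v),\quad
o_{\SW}=h(\SW)-h(v),\quad o_{\SE}=h(v)+1-h(\SE).
\]
The four corners adjacent to any edge have total occupation $1$. A
\emph{height of type} $a=(n,m)$ is an integer function with non-negative
occupations that gains $n$ under $i\to i+N$ and $-m$ under $j\to j+M$. Its
values on cells grow by $0$ or $1$ when an edge is crossed rightwards or
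downwards. Declare the edge bold in the second case. This gives all
configurations of $z_a$. The cells determine $h(v)$, except at a
$\yop$-vertex, where two values are possible, one for each term of
$(1-\kop^2)\xop^{-1}$. For any function $h$ define $e(h)=(\kappa(h),\xi(h))$ by
\[
\kappa_v(h)=h(\NE)+h(\SW)-2h(v),\qquad
\xi_v(h)=h(\NW)+h(\SE)-h(\NE)-h(\SW),
\]
with $v$ in the fundamental domain. Inspection of the six weights gives
\begin{equation}\label{zh}
z_a=\sum_{h\text{ of type }a}(\text{non-zero number})\,W^{e(h)},
\end{equation}
where heights are taken up to an additive constant.

Let $\Lambda_0$ be generated by $\Lambda_c$ and the vectors $e(h)$ with $h$
integer and periodic. It is neutral. It contains all exponents in (\ref{zh}),
because a single straight bold line has its exponent in $\Lambda_c$. Call $X$
\emph{homogeneous} if its exponents lie in one coset of $\Lambda_0$. If $X$
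commutes with $H\in\cB$, so do its homogeneous components. It is therefore
enough to prove (\ref{main}) for homogeneous $X$.

\bigskip

Next we construct the degree functions. Let $\cV$ be the space of real
functions $c$ on $\Pi$ with $c(0,0)=0$ and $c(n,m)=c(N-n,M-m)$ on the boundary.
Put
\[
c'_i=c(i,0)-c(i-1,0),\qquad c''_j=c(0,j)-c(0,j-1).
\]
The $NM$ numbers $c_a$ ($a\in I$), $c'_i$ and $c''_j$ ($j<M$) are coordinates
on $\cV$. We call $c$ \emph{generic} if they are linearly independent over
$\QQ$. Triangulate the rectangle using all points of $\Pi$ and extend $c$
affinely to the triangles. We call $c$ \emph{admissible} if the extension is
concave and every point of $I$ is a vertex of its graph.

Fix an admissible $c$. The triangles are the nodes of the dual graph. A function
$\eta$ on $\Pi$ defines a flow $d\eta$ on this graph: if a step $p\to p'$
crosses the edge $ab$ with $a$ on the left, then $d\eta=\eta_a-\eta_b$ on that
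step. By concavity there are lengths $\ell_{ab}\ge0$ such that, for every linear
function $L$,
\begin{equation}\label{length}
\ell_{ab}\,\bigl(L(a)-L(b)\bigr)=\pi_L(p')-\pi_L(p),\qquad
\pi_L(p)=\det\bigl(\nabla L,\nabla c(p)\bigr).
\end{equation}
Thus $\pi_n=\partial_mc$ and $\pi_{-m}=\partial_nc$. Put
$\Delta\eta(a)=\sum_b\ell_{ab}(\eta_a-\eta_b)$ for $a\in I$. Let $Q$ be the
matrix of $\Delta$ on functions vanishing on the boundary. The edges of positive
length at a point of $I$ do not lie in a half-plane. By moving so as to increase
a suitable linear function, we can therefore join any $b\in I$ to the boundary
by such edges, avoiding any prescribed point $a\neq b$. In particular, $Q$ is
positive definite.

Walk counterclockwise round $\Pi$ from $(0,0)$, starting with all edges thin and
changing one straight line at each step. Make the vertical lines $1,\dots,N$
bold, then the horizontal lines $M,\dots,1$. Then make them thin again in the
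same order. Denote the corresponding boundary segments by
$\alpha_i,\beta_j,\alpha'_i,\beta'_j$, and use the same letters for the
triangles containing them. The symmetry of $c$ gives
\begin{equation}\label{tangent}
\partial_nc(\alpha_i)=-\partial_nc(\alpha'_i)=c'_i,\qquad
\partial_mc(\beta'_j)=-\partial_mc(\beta_j)=c''_j .
\end{equation}
Each boundary point $b$ receives a height $h_b$ of type $b$, which we normalize
to vanish on the cell $(0,0)$. Its exponent lies in $\Lambda_c$ and is the same
for antipodal points. The corners $\NE,\NW,\SW,\SE$ of the vertex $(i,j)$ are
occupied in $h_b$ exactly when $b$ lies on the arc $\alpha_i\beta_j$,
$\beta_j\alpha'_i$, $\alpha'_i\beta'_j$, $\beta'_j\alpha_i$, respectively.

To a site $f$ attach the formal sum of triangles
$D_f=\sum_s\bigl(h_{b'}(f)-h_b(f)\bigr)s$, taken over the counterclockwise
boundary segments $s=bb'$. The list of arcs shows that
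\begin{equation}\label{abel}
\begin{aligned}
D_{\NE}&=D_v+\alpha_i-\beta_j,& D_{\NW}&=D_v+\alpha'_i-\beta_j,\\
D_{\SE}&=D_v+\alpha_i-\beta'_j,& D_{\SW}&=D_v+\alpha'_i-\beta'_j .
\end{aligned}
\end{equation}
To the right, left, upper and lower edges at $v$ attach $D_v+\alpha_i$,
$D_v+\alpha'_i$, $D_v-\beta_j$ and $D_v-\beta'_j$. By (\ref{abel}), the two ends
of an edge give the same result.

Let $\theta\in\RR^I$, extended by zero to the boundary. For an integer sum of
triangles $D$ with total coefficient zero define the energy
\[
E(D)=\min_{\partial\Phi=D}\ \tfrac12\sum_{ab}\ell_{ab}\,(\Phi-d\theta)_{ab}^2 .
\]
The minimum is over integer flows $\Phi$, and a path from $p$ to $p'$ has
boundary $p'-p$. Adding $dL$ to the flow, for an integer linear function $L$,
and using (\ref{length}), we get
\begin{equation}\label{shift}
E(D+\partial\,dL)=E(D)+\pi_L(D)+\mathrm{const}(L).
\end{equation}
The translations $i\to i+N$ and $j\to j+M$ add $\partial\,dL$ to $D_f$, with
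$L=n$ and $L=-m$ respectively.

Write $E(f)=E(D_f)$. The flows with boundary $D_f$ are the $d\eta$, where $\eta$
is an integer function on $\Pi$ with boundary values $h_b(f)$. Call $\theta$
\emph{regular} if the minimizer $\eta(f)$ is unique for all $f$. The regular
points form an open set, whose complement lies in a locally finite union of
hyperplanes. For regular $\theta$ put
\[
h_a(f)=\eta(f)_a,\qquad e_a=e(h_a),\qquad a\in\Pi .
\]
Each $h_a$ is a height of type $a$. Indeed, replacing two functions by their
pointwise minimum and maximum does not increase the total energy. By uniqueness,
an inequality $\eta(f)\le\eta(f')+\mathrm{const}$ therefore extends from the
boundary to $\Pi$. The type follows by adding $L$. The degree function we use is
\begin{equation}\label{phi}
\varphi_\theta(e)=\tfrac12\langle e,e(E)\rangle,\qquad\text{that is,}\qquad
\deg\kop_v=-\tfrac12\xi_v(E),\quad \deg\xop_v=\tfrac12\kappa_v(E).
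\end{equation}

\begin{lemma}\label{torus}
The map $\theta\mapsto\varphi_\theta$ is continuous, piecewise linear and
$\ZZ^I$-periodic. For regular $\theta$:
\begin{enumerate}
\item[(a)] $\partial\varphi_\theta(e)/\partial\theta_a=\frac12\Delta\omega(a)$,
where $\omega_b=\langle e_b,e\rangle$ for $b\in\Pi$;
\item[(b)] $\deg q^{J_i}=c'_i$ and $\deg q^{K_j}=c''_j$;
\item[(c)] $\varphi_\theta(e(h))\le c_a$ for every height $h$ of type $a$, with
equality for $h=h_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $E(f)$ is periodic in $\theta$. It is piecewise linear up to a quadratic
term that does not depend on $f$ and so drops out of $e(E)$. Part (a) follows
from $\partial E(f)/\partial\theta_a=-\Delta(\eta(f)-\theta)(a)$. The sums of
$\xi_v(E)$ along lines telescope, and (\ref{tangent})--(\ref{shift}) give
\[
\sum_j\xi_{ij}(E)=\pi_{-m}(\alpha'_i-\alpha_i)=-2c'_i,\qquad
\sum_i\xi_{ij}(E)=\pi_n(\beta_j-\beta'_j)=-2c''_j .
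\]
This is (b).

For (c), fix a triangle $p$. For a corner $t$ with sites $f,f'$, horizontal edge
$w$ and vertical edge $w'$, put
\[
\sigma_t=E(D_w-p)+E(D_{w'}+p)-E(f)-E(f').
\]
Since $D_w+D_{w'}=D_f+D_{f'}$, this is periodic by (\ref{shift}). We first show
that, for $h$ of type $a$,
\begin{equation}\label{G}
\varphi_\theta(e(h))+\sum_t o_t(h)\,\sigma_t=\mathrm{const}+\nabla c(p)\cdot a ,
\end{equation}
the sum being over the corners of the torus.

The left side is an affine function of $h$. Raise $h$ by one at a site and its
translates. For a vertex $v$, the first term grows by $\xi_v(E)$. For a cell, it
grows by $E(v_1)-E(v_2)+E(v_3)-E(v_4)$, where $v_1,\dots,v_4$ are the vertices
of the cell in cyclic order, starting from the south-west one. This computation
is valid also across the border of the fundamental domain, for the following
reason. The function $\xi_v(E)$ is periodic. A translation changes $\kappa_v(E)$
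by $\pi_L(\alpha_i+\alpha'_i-\beta_j-\beta'_j)$, which by (\ref{tangent})
depends only on $i$ for $L=n$ and only on $j$ for $L=-m$. Hence $\kappa_v(E)$ is
periodic up to a separable function, and that function cancels round a cell.

In both cases the second term of (\ref{G}) falls by the same amount, because the
contributions of the edges $w,w'$ cancel in pairs. So the left side depends only
on the type. Now start from thin edges and make one vertical or one horizontal
line bold. The second term changes by the telescoping sum
\[
\sum_j(\sigma_{\NE}-\sigma_{\SE})=\pi_{-m}(p-\alpha_i)=\partial_nc(p)-c'_i
\quad\text{or}\quad
\sum_i(\sigma_{\SW}-\sigma_{\SE})=\pi_n(p-\beta'_j)=\partial_mc(p)-c''_j .
\]
Together with (b), this proves (\ref{G}).

Next let $a$ be a vertex of $p$. We claim that, at each horizontal edge $w$, the
corner occupied in $h_a$ has the least $\sigma_t$ of the four. Let $w$ join
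$(i,j)$ to $(i+1,j)$. Let $f_1,\dots,f_4$ be its left end, the cell above, its
right end and the cell below, with indices modulo $4$. Then $D_{f_r}=D_w-s_r$,
where $(s_1,\dots,s_4)=(\alpha_i,\beta_j,\alpha'_{i+1},\beta'_j)$. Let $S_r$ be
the set of $b\in\Pi$ for which the corner $f_rf_{r+1}$ is occupied in $h_b$.
These four sets partition $\Pi$, and $S_r$ meets the boundary in the arc
$s_rs_{r+1}$. The corner $f_rf_{r+1}$ has $\sigma_t=E(D_w-p)+u(r,r+1)$, where
\[
u(r,r')=E(D_w-s_r-s_{r'}+p)-E(f_r)-E(f_{r'}).
\]

Fix $r$. Give each step in the dual graph a cost, namely the increase of energy
when a unit flow along that step is added to $d\eta(f_r)$. Closed walks have
non-negative cost. The least cost of a walk from $p'$ to $p''$ is
\[
\delta(p',p'')=E(D_{f_r}+p''-p')-E(f_r).
\]
Indeed, any competing flow differs from $d\eta(f_r)$ by a path and cycles that
never use a link in opposite directions, and the energy of each link is convex.
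Thus
\[
u(r,r')=\delta(s_{r'},p)-\delta(s_{r'},s_r)-E(f_r).
\]
The difference $d\eta(f_{r'})-d\eta(f_r)$ is the unit flow along the cut between
$S_r\cup\dots\cup S_{r'-1}$ and its complement. The cut has no closed component,
since such a component could be transferred from one minimizer to the other
without changing the total energy. So the cut is a cheapest path from $s_{r'}$
to $s_r$.

Suppose that it separates $a$ from a third segment $s_{r''}$. Then a cheapest
path from $s_{r''}$ to $p$ meets it. Exchanging the ends of the two paths gives
\[
\delta(s_{r'},p)+\delta(s_{r''},s_r)\le\delta(s_{r''},p)+\delta(s_{r'},s_r),
\qquad\text{that is,}\qquad u(r,r')\le u(r,r'').
\]
The function $u$ is symmetric. For $a\in S_r$ we therefore obtain
\[
u(r,r+1)\le u(r,r-1),\quad u(r,r+1)\le u(r+1,r+2),\quad
u(r,r+1)\le u(r,r+2)\le u(r+2,r+3).
\]
This proves the claim.

Every height has exactly one occupied corner at each horizontal edge. Hence, for
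each vertex $a$ of $p$, the height $h_a$ minimizes $\sum_to_t\sigma_t$ among the
heights of all types. By (\ref{G}), $h_a$ maximizes the degree in its own type,
and $\varphi_\theta(e_a)-\nabla c(p)\cdot a$ is the same for the three vertices
of $p$. So $\varphi_\theta(e_a)-c_a$ is constant on $\Pi$. It vanishes at
$(0,0)$.
\end{proof}

\begin{lemma}\label{lagr}
Let the $c_a$, $a\in I$, be linearly independent over $\QQ$ modulo the span of
the boundary values of $c$, and let $\theta$ be regular.
\begin{enumerate}
\item[(a)] The $e_a$, $a\in I$, are independent modulo $\Lambda_c$. Together
with $\Lambda_c$ they span a Lagrangian subspace
$\cL_\theta\subset\Lambda\otimes\QQ$.
\item[(b)] Suppose that the maximum of $\varphi_\theta$ on a finite set of
neutral exponents does not depend on $\theta$. Then every maximizer has the form
\begin{equation}\label{form}
e=\sum_{a\in I}r_ae_a+\rho,\qquad r\in\QQ^I,\quad\rho\in\Lambda_c\otimes\QQ,
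\end{equation}
where $r$ depends neither on $\theta$ nor on the maximizer. If $c$ is generic,
the same holds for $\rho$.
\item[(c)] For $a\in I$, $h_a$ is the only height of type $a$ and degree $c_a$,
up to a constant. Hence $\tp z_a$ is a non-zero multiple of $W^{e_a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a maximizer $e$ as in (b), the function $\varphi_\theta(e)$ has a local
maximum at $\theta$. So $\Delta\omega=0$ by Lemma \ref{torus}(a). Since $e$ is
neutral, $\omega$ vanishes on the boundary, and hence everywhere. By Lemma
\ref{torus}(c) this applies to each $e=e_a$, so $\cL_\theta$ is isotropic.
Independence follows from $\varphi_\theta(e_a)=c_a$. Thus $\dim\cL_\theta=NM$,
which proves (a). Every maximizer is orthogonal to $\cL_\theta$ and so lies in
it. Its degree determines $r$, and also $\rho$ if $c$ is generic. This proves
(b).

For (c), let $h$ be another height of type $a$ and degree $c_a$, with $h-h_a$
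not constant. Let $F$ be the set of sites where $h-h_a$ is largest. Then
$h_a+\one_F$ and $h-\one_F$ are heights of type $a$ with sum $h_a+h$, so both
have degree $c_a$. By (b), $e(\one_F)\in\Lambda_c$. Therefore $\one_F$ is
separable on cells, and then also on vertices. A separable function with values
$0,1$ depends on one coordinate only.

Suppose that $\one_F$ depends only on $i$ on cells and only on $j$ on vertices.
As it is not constant, some horizontal edge has one value at both ends and the
other value on both adjacent cells. Adding $\one_F$ then changes all four
occupations at this edge. This is impossible, since exactly one corner is
occupied before and after.

Suppose that $\one_F$ depends only on $i$ on both cells and vertices. Then its
value on some vertical line differs from its value on a neighbouring column of
cells. If this is the right column, $o_{\NE}$ and $o_{\SE}$ change in opposite
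directions at every vertex of the line. So $o_{\NE}+o_{\SE}=1$, all edges to the
right of the line are thin, and $m=0$. If it is the left column, then
$o_{\NW}+o_{\SW}=1$ and $m=M$. Both contradict $a\in I$. The other two cases
follow by exchanging $i$ and $j$.
\end{proof}

\bigskip

We now choose a torus on which every flow is dense. Cut each unit square of
$\Pi$ along the direction $(1,1)$. Then
\[
\ell_{ab}(c)=c_a+c_b-c_{a'}-c_{b'},
\]
where $a',b'$ are the apexes of the two triangles at $ab$. This formula defines
$\Delta_c$ and $Q(c)$ for all $c\in\cV$, linearly in $c$. Summing round the
hexagon at $a$ shows that
\begin{equation}\label{sym}
\Delta_c\,\psi(a)=\Delta_\psi\, c\,(a).
\end{equation}
The function $2n(N-n)+2m(M-m)-n(M-m)-m(N-n)$ has all lengths equal to $2$. Let
$c^1\in\cV$ be a nearby function whose coordinates are algebraically independent
over $\QQ$. It is admissible and generic.

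\begin{lemma}\label{dense}
For $c=c^1$ the following hold.
\begin{enumerate}
\item[(a)] $r'\cdot Q^{-1}r\ne0$ for all non-zero $r,r'\in\ZZ^I$.
\item[(b)] An integer function $\omega\in\cV$ with $\Delta\omega=0$ vanishes
everywhere, except possibly at $(N,0)$ and $(0,M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It is enough to show that the polynomial $r'\cdot\operatorname{adj}Q(c)\,r$
is not identically zero on $\cV$. We shall find $c^*\in\cV$ and a function
$\psi$ on $I$, extended by zero, such that
\begin{equation}\label{pair}
\ker Q(c^*)=\RR\psi,\qquad \det Q(\psi)\ne0 .
\end{equation}
Assume this for a moment. By (\ref{sym}), the equation $Q(c)\tilde\psi=0$ is a
linear system for the interior values of $c$, with matrix $Q(\tilde\psi)$. Keep
the boundary values of $c^*$. For every $\tilde\psi$ near $\psi$ the system has
a solution $c$ near $c^*$. There $Q(c)$ has corank one, and its adjugate is a
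non-zero multiple of $\tilde\psi\tilde\psi^{\mathsf T}$. Since
$(r'\cdot\tilde\psi)(r\cdot\tilde\psi)\ne0$ for almost all $\tilde\psi$,
assertion (a) follows.

Let $T_N$ be the $(N-1)\times(N-1)$ tridiagonal matrix with $2$ on the diagonal
and $-1$ beside it. Take $\psi=\psi'(n)\psi''(m)$, where both factors are
symmetric about the middle and non-zero at interior points. Put
\[
A'=\operatorname{diag}(T_N\psi'/\psi'),\qquad
A''=\operatorname{diag}(T_M\psi''/\psi'').
\]
A suitable sum $c^*\in\cV$ of a symmetric function of $n$ and a symmetric
function of $m$ has
\[
Q(c^*)=A'\otimes T_M-T_N\otimes A'' ,
\]
and this matrix annihilates $\psi$. Both conditions in (\ref{pair}) are Zariski
open in $(\psi',\psi'')$, so it is enough to satisfy them one at a time.

For the first condition let $N\ne3$; the case $M\neq3$ is symmetric. Take
$\psi''$ positive and strictly concave, so that $A''>0$. The pencil
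$T_M-\tau A''$ has $M-1$ simple roots, and one of them is $\tau=1$. The corank
of $Q(c^*)$ is the sum of $\dim\ker(T_N-\tau A')$ over these roots. The root
$\tau=1$ contributes $1$. For $\psi'=\min(n,n_0,N-n)$, the roots of
$\det(T_N-\tau A')$ are $1$ and $N/(N-2n_0)$, the second being absent if
$2n_0=N$. A given $\tau\neq1$ is thus avoided by $n_0=N/2$ if $N$ is even, and
by $n_0=1$ or $n_0=2$ if $N\ge5$ is odd. So a general $\psi'$ avoids all the
other roots at once.

For the second condition take $\psi'=1+\epsilon n(N-n)$ and
$\psi''=1+\epsilon m(M-m)$ at interior points. At $\epsilon=0$ we have
$\psi=\one_I$, and every edge with an end in $I$ has non-negative length. The
length is positive on the horizontal and vertical edges along the outer ring of
$I$, and on the edge from $(0,0)$ to $(1,1)$. So $Q(\one_I)\ge0$, and its null
vectors vanish on the ring. For such vectors only the edges with an end strictly
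inside the ring matter. On these edges the term of order $\epsilon$ gives
lengths $2,2,0$ in the horizontal, vertical and diagonal directions, and this
form is positive definite. Hence $Q(\psi)>0$ for small $\epsilon>0$.

It remains to treat $N=M=3$. Take $\psi'=(1,1)$ and $\psi''=(1,-1)$. Then
$Q(c^*)=1\otimes T_3-3T_3\otimes1$ has eigenvalues $0,-2,-6,-8$. In the order
$(1,1),(2,1),(1,2),(2,2)$,
\[
Q(\psi)=\begin{pmatrix}7&-3&-1&0\\-3&6&0&1\\-1&0&-6&3\\0&1&3&-7\end{pmatrix},
\]
which is strictly diagonally dominant. So (\ref{pair}) holds here too.

(b) Since $c^1$ is generic, $\Delta_c\omega=0$ for all $c\in\cV$. Take for $c$
the functions $n(N-n)$, $m(M-m)$ and $n(M-m)+m(N-n)$. They show that the second
differences of $\omega$ at each $a\in I$ vanish in all three edge directions.
For $N=M=2$, the symmetry of $\omega$ now gives the result.

In the other cases, note that the six lengths $\ell_{ab}(\omega)$ at $a$ are
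then equal up to sign. The point $a$ has a neighbour $b\in I$, and (\ref{sym})
with $c=\one_b$ gives $\ell_{ab}(\omega)=0$. So $\omega$ is affine on every
hexagon, and hence on their union. This union contains all of $\Pi$ except the
two stated points. Since $\omega\in\cV$, the affine function is zero.
\end{proof}

\begin{lemma}\label{all}
A homogeneous $X$ commuting with some $H\in\cB\setminus\cC$ is neutral and
commutes with every $z_a$.
\end{lemma}

\begin{proof}
Use $c=c^1$ and let $X\neq0$. By Lemmas \ref{torus} and \ref{lagr}, the products
$W^\rho\prod z_a^{r_a}$ with $\rho\in\Lambda_c$ have monomial top parts and
pairwise different degrees, and these degrees do not depend on $\theta$. This
proves, in passing, the algebraic independence stated in the Theorem. It also
shows that one such product dominates in $H$, for all regular $\theta$.

If this product has $r=0$, then (\ref{top}) and the homogeneity of $X$ show that
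it commutes with $X$. In that case remove it from $H$. After finitely many steps
we may assume $r\neq0$.

The degree of $X$ is a periodic piecewise linear function of $\theta$. At a
regular point where it is locally linear, its gradient is that of
$\varphi_\theta(e)$, for any exponent $e$ of $\tp X$. Put
$\omega_b=\langle e_b,e\rangle$ and $\omega_I=\omega|_I$. Then
\[
2\nabla\deg X=Q\omega_I-g,\qquad g_a=\sum_{b\notin I}\ell_{ab}\omega_b,
\qquad r\cdot\omega_I=-\langle\rho,e\rangle ,
\]
where the last equality is (\ref{top}). Since $X$ is homogeneous, $g$ and
$\langle\rho,e\rangle$ do not depend on $\theta$. So $\deg X$ has a constant
derivative in the direction $Q^{-1}r$. The degree is bounded, so this constant
is zero. By Lemma \ref{dense}(a) and Kronecker's theorem, a line in this
direction is dense in $\RR^I/\ZZ^I$. Hence $\deg X$ is constant, and
$\Delta\omega=0$.

Lemma \ref{dense}(b) now gives $\omega(n,0)=0$ for $n<N$ and $\omega(0,m)=0$ for
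$m<M$. Thus $X$ commutes with $q^{J_i}$ for $i<N$ and with $q^{K_j}$ for $j<M$.
Repeating the argument with the vertical lines renumbered cyclically, we find
that $X$ commutes with $q^{J_N}$. It commutes with $q^{K_M}$ because
$\prod q^{J_i}=\prod q^{K_j}$. So $X$ is neutral.

Suppose that $Y=[z_a,X]\neq0$. This element is homogeneous and commutes with
$H$, so its degree is constant too. Fix a regular $\theta$. By Lemma
\ref{lagr}(b), $\tp Y$ is a multiple of one monomial $W^e$, with
$e\in\cL_\theta$. Complete $\cT$ to the ring of series having finitely many
terms above each degree. The $z_b$, $b\in I$, are invertible there. So for some
integer $s\ge1$ there is a Laurent monomial $P$ in the $z_b$ and the charges,
suitably normalized, with $\tp P=U^s$, where $U=W^{-e}$.

Following an idea of Schur \cite{Schur}, we take a root of $P$. The
linearization of $R\mapsto R^s$ at $U$ sends $W^{e'}$ to
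\[
\bigl(1+q^t+\dots+q^{(s-1)t}\bigr)\,W^{e'}U^{s-1},\qquad t=\langle e',e\rangle .
\]
The coefficient is never zero, so the linearization is invertible. Successive
approximation gains a fixed amount of degree at each step and gives a unique
series $R$ with $R^s=P$ and $\tp R=U$. Since $\langle e_a,e\rangle=0$, the
series $z_aRz_a^{-1}$ has the same two properties. Hence $R$ commutes with
$z_a$.

Let $\tr$ denote the constant term of a series. It satisfies
$\tr X_1X_2=\tr X_2X_1$, so
\[
\tr RY=\tr\,[z_a,RX]=0 .
\]
But $\tp RY$ is a non-zero constant. This contradiction shows that $Y=0$.
\end{proof}

\bigskip

It remains to show that a non-zero homogeneous neutral $X$ commuting with all
$z_a$ lies in $\cB$. Let $c$ be any admissible function as in Lemma \ref{lagr}.
By (\ref{top}) and Lemma \ref{torus}(a), the gradient of $\deg X$ vanishes almost
everywhere. So $\deg X$ is constant, and the top exponents of $X$ have the form
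(\ref{form}).

\begin{lemma}\label{wall}
If $c$ is generic, the numbers $r_a$ of such an $X$ are non-negative integers.
\end{lemma}

\begin{proof}
Fix $a\in I$ and a site $f$. Up to a constant, the energy minimized by $\eta(f)$
is half the squared $Q$-distance from $\eta|_I$ to a translate of $\theta$. The
integer points nearest to $\frac12\one_a$ are exactly $0$ and $\one_a$. To see
this, note that each edge at $a$ contributes at least $\ell_{ab}/4$ to the
squared distance, and that the other points of $I$ are joined to the boundary by
edges of positive length avoiding $a$. So there is a piece of a hyperplane
across which $\eta(f)$ jumps by $\one_a$.

Cross this wall at a general point, from $\theta_-$ to $\theta_+$. For any site,
two minimizers tied at that point differ by a multiple of $\one_a$, and hence by
$\pm\one_a$. So only $h_a$ changes. It gains $\one_F$ for some periodic set $F$
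containing $f$.

The set $F$ does not contain all sites. Otherwise the equation of the wall,
$\Delta(\eta(f')-\theta)(a)=-\frac12Q_{aa}$, would hold for every $f'$. Take a
corner occupied in $h_a$, and let $S\ni a$ be the set of $b$ for which it is
occupied in $h_b$. Subtracting the equations for its two sites gives
$\Delta\one_S(a)=0$. So $S$ contains every $b$ with $\ell_{ab}>0$. For such $b$
the heights $h_a$ and $h_b$ would have the same occupied corners, although their
types differ.

Put $\gamma=e(\one_F)$. By Lemma \ref{lagr}(b), the top exponents $e_\pm$ of $X$
at $\theta_\pm$ satisfy
\[
e_+-e_-=r_a\gamma\in\Lambda_0 .
\]
At $\theta_+$ the left side has non-negative degree, while $\gamma$ has positive
degree by Lemma \ref{lagr}(c). Hence $r_a\geq0$.

Suppose that $r_a\notin\ZZ$. The entries of $\gamma$ lie in $\{0,\pm1,\pm2\}$.
So they are all even, and $2r_a$ is odd. Evenness means that $\one_F$, on cells,
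is invariant under both diagonal shifts. It is therefore a checkerboard or a
constant on cells. We claim that in both cases every vertex of $h_a$ is an
$\xop$- or a $\yop$-vertex.

For a checkerboard, $\xi_v(h_a)$ jumps by $\pm2$ at every vertex, and the claim
follows. For a constant, $\gamma=\pm(2\cdot\one_{F'},0)$, where $F'$ is a
non-empty set of $\yop$-vertices. An element of $\Lambda_0$ with $\xi=0$ has
$\kappa$ separable modulo $2$. So $\one_{F'}$ is separable modulo $2$, and the
rows of $F'$ are copies of one set or of its complement. The $\xop$- and
$\yop$-vertices alternate along every line, so $F'$ fills at most half of any
line. Both kinds of row occur, since otherwise $F'$ would contain a whole
vertical line. Thus $F'$ fills exactly half of every row, and the
$\xop$-vertices fill the other half. The claim is proved.

Bold and thin edges now alternate along all lines, so $a=(N/2,M/2)$.
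Consequently $r_b\in\ZZ$ for every $b\neq a$. But $\xi_v(h_a)=\pm1$, and the
$\xi_v$-component of (\ref{form}) then forces $r_a\in\ZZ$, a contradiction.
\end{proof}

To finish the proof of the Theorem we use a degree for which the charges have
degree zero. Let $c^0$ vanish on the boundary. On $I$, let it be a small
perturbation of $C+n(N-n)+m(M-m)$, with $C$ large and with values linearly
independent over $\QQ$. Then $c^0_a>0$, and each point of $I$ is a vertex of the
concave envelope of $c^0$.

For $\epsilon>0$, every point of $\Pi$ is a vertex of the concave envelope of
$c^\epsilon=c^0+\epsilon c^1$. So $c^\epsilon$ is admissible for some
triangulation. It is generic for all but countably many $\epsilon$. Choose a
sequence of such $\epsilon\to0$ with a common triangulation. Then $c^0$ is
admissible for this triangulation too, and Lemma \ref{lagr} applies to it.

Fix $\theta$ regular for $c^0$. For small $\epsilon$ in the sequence, $\theta$
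is regular for $c^\epsilon$, with the same heights $h_a$. The degree functions
converge, so the top exponent of $X$ for $c^\epsilon$ is one of its top
exponents for $c^0$. By Lemmas \ref{lagr}(b) and \ref{wall}, all top exponents
for $c^0$ therefore have the form (\ref{form}) with one and the same
$r\in\ZZ_{\ge0}^I$. Their parts $\rho$ lie in $\Lambda_c$, because this lattice
is primitive. Hence
\[
\tp X=G\,\tp\prod_{a\in I}z_a^{r_a}\quad\text{for some }G\in\cC,
\qquad \deg X=\sum_{a\in I}r_ac^0_a .
\]
The difference $X-G\prod z_a^{r_a}$ is again homogeneous and neutral, and it
commutes with all $z_a$. It is zero or has a smaller degree. Only finitely many
numbers $\sum r_ac^0_a$ with $r\in\ZZ^I_{\geq0}$ lie below a given bound, so
repeated subtraction ends at zero. Thus $X\in\cB$. Together with Lemma
\ref{all} and (\ref{comm}), this proves (\ref{main}). Finally,
$Z(\lambda,\mu)\notin\cC$ for $\lambda\mu\neq0$, by the algebraic independence
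of the $z_a$. \qed

\bigskip

The result can be restated for spin chains. As explained in \cite{S1,BS}, the
sum
\[
T_{\omega_m}^{(sl_M)}(u)=\sum_n u^nz_{n,m}
\]
is the $m$-th fundamental transfer matrix of a $\mathcal{U}_q(\widehat{sl}_M)$
chain of length $N$. Summation over $m$ gives the transfer matrices of the dual
$\mathcal{U}_q(\widehat{sl}_N)$ chain of length $M$. For $0<m<M$ and any one
$u\neq0$, the operator $T_{\omega_m}^{(sl_M)}(u)$ lies in $\cB\setminus\cC$. So
this one operator determines, as its centralizer, the algebra generated by the
charges and the transfer matrices of both chains. In particular, the family $Z$
cannot be extended within $\cT$ by a further spectral parameter that produces
new integrals. These statements concern observables given by one formula in all
charge sectors. They do not assert that a single transfer matrix has simple
spectrum in a given sector.

Neither hypothesis in (\ref{main}) can be dropped. If $q^l=1$, then $\xop_v^l$
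is central and does not lie in $\cB$. If $H\in\cC$, its centralizer contains all
neutral monomials and is not commutative. The proof used only (\ref{comm}) and
the non-vanishing of the coefficients in (\ref{zh}). So it applies also to the
four-parameter weights of \cite{IKTY} on the rectangular lattice, when all
parameters are non-zero. For lattices of other shapes, a substitute for Lemma
\ref{dense} would be needed, and we leave that case open.

\begin{thebibliography}{99}

\bibitem{S1} S. Sergeev, ``Integrability of $q$-oscillator lattice model'',
arXiv preprint (September 2005)

\bibitem{BS} V. V. Bazhanov and S. M. Sergeev, ``Zamolodchikov's tetrahedron
equation and hidden structure of quantum groups'', arXiv:hep-th/0509181

\bibitem{S2} S. Sergeev, ``Quantum curve in $q$-oscillator model'',
\emph{Int. J. Math. Math. Sci.} (2006) 92064, arXiv:nlin/0510048

\bibitem{IKTY} R. Inoue, A. Kuniba, Y. Terashima and J. Yagi, ``Quantized
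six-vertex model on a torus'', arXiv:2505.08924

\bibitem{GK} A. B. Goncharov and R. Kenyon, ``Dimers and cluster integrable
systems'', \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{46} (2013) 747--813

\bibitem{Kor} I. G. Korepanov, ``Algebraic integrable dynamical systems, $2+1$
dimensional models on wholly discrete space-time, and inhomogeneous models of
2-dimensional statistical physics'', arXiv:solv-int/9506003

\bibitem{NO} M. Nazarov and G. Olshanski, ``Bethe subalgebras in twisted
Yangians'', \emph{Commun. Math. Phys.} \textbf{178} (1996) 483--506

\bibitem{Ryb} L. Rybnikov, ``Uniqueness of higher Gaudin hamiltonians'',
arXiv:math/0608588

\bibitem{Zhu} H. Zhu, ``PBW bases and centralisers for the $q$-Onsager
algebra'', arXiv:2607.10097

\bibitem{Dix} J. Dixmier, ``Sur les alg\`ebres de Weyl'',
\emph{Bull. Soc. Math. France} \textbf{96} (1968) 209--242

\bibitem{Fock} V. V. Fock, ``Inverse spectral problem for GK integrable
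system'', arXiv:1503.00289

\bibitem{Geo} T. George, ``Tropicalization of Fock's inverse spectral
transform'', arXiv:2609.06241

\bibitem{II} R. Inoue and S. Iwao, ``Tropical spectral curves, Fay's trisecant
identity, and generalized ultradiscrete Toda lattice'', arXiv:1003.0057

\bibitem{ILP} R. Inoue, T. Lam and P. Pylyavskyy, ``Toric networks, geometric
$R$-matrices and generalized discrete Toda lattices'',
\emph{Commun. Math. Phys.} \textbf{347} (2016) 799--855

\bibitem{Schur} I. Schur, ``\"Uber vertauschbare lineare
Differentialausdr\"ucke'', \emph{Sitzungsber. Berliner Math. Ges.} \textbf{4}
(1905) 2--8

\end{thebibliography}
\end{document}
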